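\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf k}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\St}{\mathcal S}
\newcommand{\Dg}{\mathfrak D}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\pol}[1]{[\![#1]\!]}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\bx}{\bar x}
\newcommand{\plan}[1]{\par\smallskip\noindent\hangindent=5mm\hangafter=1\emph{#1}}

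\title{MODELS FOR ARBITRARY DIAGRAMS OF ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{HDA}, Markl described the minimal model of the colored operad for a homomorphism of algebras, and conjectured the shape of a model for a general diagram. Doubek~\cite{Doubek} proved a weak form of the conjecture for Koszul operads generated in a single arity and degree.

We construct a model with the conjectured generators for every dg operad, every small category and every cofibrant resolution of that category. Its differential has the conjectured form, except that the commutator in the principal part acquires higher correction terms. We also determine when these terms can be dropped. For resolutions of the usual kind, this happens only if the minimal model of the operad has zero differential or the category is free. Thus the conjecture is true with the corrected commutator and false with the plain one.

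Finally, we answer Markl's question whether strongly homotopy algebras and their strongly homotopy homomorphisms form a category. They do exactly when the minimal model can be chosen quadratic. For an operad concentrated in degree zero, this means that the operad is Koszul.

\medskip\noindent
\textsf{Subject Classification:} 18M70, 18N40, 55U15\\
\textsf{Keywords:} colored operad, minimal model, polarization, Koszul operad
\end{abstract}

\section*{Plan of the paper}

\plan{Section~\ref{s1}: Notation and conventions.}
We introduce the class of models to which our construction applies, and recall resolutions of categories and their polarizations.

\plan{Section~\ref{s2}: The model for an arbitrary diagram.}
The main result is Theorem~\ref{main}. It extends \cite[Theorem~7]{HDA} from one arrow to all diagrams, and \cite[Theorem~3.15]{Doubek} to all operads, including those with constants and unary operations. The remainder of the section proves it.

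\plan{Section~\ref{s3}: The correction term.}
Proposition~\ref{criterion} and Theorem~\ref{sharp} say when the correction to the commutator can be omitted. They disprove the literal reading of \cite[Conjecture~31]{HDA}, and show that the correction has to be inserted also in \cite[Theorems~18 and~24]{HDA}.

\plan{Section~\ref{s4}: Composition of strongly homotopy homomorphisms.}
Theorem~\ref{category} solves \cite[Problem~26]{HDA}. This section does not depend on Section~\ref{s3}.

\plan{Section~\ref{s5}: Final remarks and questions.}
We extend the main theorem to arbitrary ground rings, treat non-$\Sigma$ operads, and indicate what remains open.

\section{Notation and conventions}\label{s1}

Until Section~\ref{s5}, $\kk$ is a field of characteristic zero. Complexes are $\mathbb Z$-graded, differentials have degree $-1$, and the Koszul sign rule is in force. A \emph{quism} is a quasi-isomorphism. Our reference for operads is~\cite{LV}. We write $\circ$ for the composition product of collections, and regard elements of the free operad $\F(X)$ as combinations of decorated trees. Statements of~\cite{HDA} are numbered as in the arXiv version.

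A dg operad $(\F(E),d)$ is \emph{cofibrant} if $E$ is the direct sum of a well-ordered family of collections, the differential of each involving only the earlier ones. It is \emph{minimal} if $d(E)$ has no linear terms, that is, no component in $E$.

\begin{definition}
A dg operad $\M=(\F(X),d)$ is \emph{weighted} if the collection of generators is decomposed as $X=\bigoplus_{w\ge1}X^{(w)}$ so that $d(X^{(w)})$ lies in the span of trees of total weight $<w$. Generators of arity $0$ and $1$ are allowed.
\end{definition}

\begin{example}\label{weights}
Let $\A$ be a dg operad with $\A(0)=0$ and $H_*(\A(1))\cong\kk$. It has a minimal model $(\F(X),d)$ with $X(0)=X(1)=0$, unique up to isomorphism; see \cite{Models} and \cite[Theorem~3]{HDA}. This is what we mean by \emph{the minimal model}. We always give $X(n)$ the weight $2n-3$. A tree of arity $n$ with $k$ vertices then has weight $2(n-1)-k$, so the minimal model is weighted.

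More generally, every cofibrant $(\F(X),d)$ can be weighted. Split each layer of generators into finite-dimensional representations of symmetric groups. The differential of such a summand involves finitely many trees in earlier generators, so we may give the summand a weight exceeding all of theirs. In particular, every dg operad has a weighted model.
\end{example}

Let $\Dg$ be a small category with set of objects $V$, and let $\kk\Dg$ be its linearization. We identify dg categories on the object set $V$ with $V$-colored dg operads concentrated in arity one. For a dg operad $\A$, the $V$-colored operad $\A_\Dg$ describing $\Dg$-diagrams of $\A$-algebras has components
\[
\A_\Dg(v;v_1,\dots,v_n)=\A(n)\ot\kk\Dg(v_1,v)\ot\cdots\ot\kk\Dg(v_n,v).
\]
Write $a_v$ for the copy of $a\in\A(n)$ in the color $v$. Composition is determined by $c\,a_u=a_v\,c^{\ot n}$ for morphisms $c:u\to v$ of $\Dg$. A quism $\rho:\M\to\A$ clearly induces a quism $\rho_\Dg:\M_\Dg\to\A_\Dg$.

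A \emph{resolution} of $\Dg$ is a quism of $V$-colored operads
\[
\eps:\R=(\F(F),d)\longrightarrow\kk\Dg,
\]
where $F=\bigoplus_{j\ge0}F^{[j]}$ has arity one and $d(F^{[j]})\subset\F(F^{[<j]})$. The map $\eps$ is surjective, since its target has zero differential.

We call $\R$ \emph{based} if it is non-negatively graded and the degree zero part $F_0$ is given a basis whose elements $\eps$ sends to morphisms of $\Dg$. Composable words in this basis, including the identities, are called \emph{paths}. They form a basis of $\R_0$. The resolutions used in \cite{HDA} and \cite{Doubek} are based.

For $n\ge0$, let $\R^{[n]}$ be the dg category with $\R^{[n]}(u,v):=\R(u,v)^{\ot n}$ and factorwise composition. Define $(\kk\Dg)^{[n]}$ in the same way, and let $\Delta_n:\kk\Dg\to(\kk\Dg)^{[n]}$ send each morphism $c$ of $\Dg$ to $c^{\ot n}$. The next notion is due to Markl \cite[Definition~23]{HDA} and Doubek~\cite{Doubek}.

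\begin{definition}\label{polarization}
A \emph{polarization} of $\R$ is a family of dg functors $\pol{-}_n:\R\to\R^{[n]}$, $n\ge0$, which are the identity on objects, take $\Sigma_n$-invariant values, and satisfy $\eps^{\ot n}\pol r_n=\Delta_n\eps(r)$. If $\R$ is based, we also require $\pol f_n=f^{\ot n}$ for each basis element $f\in F_0$.
\end{definition}

Polarizations exist by the usual lifting argument. Indeed, $\eps^{\ot n}$ restricts to a surjective quism on $\Sigma_n$-invariants. Suppose $\pol-_n$ is defined on $F^{[<j]}$, and let $f$ belong to a basis of $F^{[j]}$. Choose an invariant lift $a$ of $\Delta_n\eps(f)$. Then $\pol{df}_n-da$ is a cycle in the acyclic kernel, hence equals $db$ for some $b$ in that kernel, and we put $\pol f_n:=a+b$. In the based case we take $F^{[j]}=F_j$ and start from the prescribed values.

If $a$ is an operation with $n$ inputs of color $v$ and $r\in\R(u,v)$, we denote by $a\pol r$ the result of plugging the factors of $\pol r_n$ into the inputs of $a$.

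\section{The model for an arbitrary diagram}\label{s2}

Fix a weighted operad $\M=(\F(X),d)$, a resolution $\R$ of $\Dg$, and a polarization of $\R$. Consider the free $V$-colored operad
\[
\N:=\F(X\times V\sqcup F\sqcup X^F),\qquad X^F:={\uparrow}(F\ot X).
\]
For $x\in X(n)$, the generator $x_v\in X\times V$ has all inputs and the output of color $v$. For $f\in F(u,v)$, the generator $x^f\in X^F$ has degree $|x|+|f|+1$, $n$ inputs of color $u$, and output of color $v$.

The generators $x_v$ and $x^f$ are called \emph{thick} and are given the weight of $x$. The generators from $F$ have weight $0$. A subscript $<w$ denotes the part of weight $<w$. We use the following objects.
\begin{itemize}
\item $\gamma:\N\to\M_\Dg$ is the map of graded operads with $\gamma(x_v)=x_v$, $\gamma(f)=\eps(f)$ and $\gamma(x^f)=0$. It is surjective and preserves weights.
\item $\I\subset\N$ is the ideal generated by $X^F$.
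\item $\St\subset\N$ is spanned by the elements $m_v(r_1\ot\cdots\ot r_n)$ with $m\in\M(n)$ and $r_i\in\R(v_i,v)$. Its components are $\M(n)\ot\bigotimes_i\R(v_i,v)$, and $\gamma$ acts on them as $1\ot\eps^{\ot n}$.
\end{itemize}
The \emph{commutator} of $r\in\R(u,v)$ and $m\in\M(n)$ is
\[
[r,m]:=r\,m_u-(-1)^{|r||m|}m_v\pol r .
\]
It lies in $\Ker\gamma$ by Definition~\ref{polarization}. We extend the symbol $x^f$ linearly to all $r\in\R$ by
\begin{equation}\label{xr}
x^1:=0,\qquad x^{rs}:=(-1)^{|r|}r\,x^s+(-1)^{|s||x|}x^r\pol s .
\end{equation}
This is consistent because $\R$ is free and $\pol-$ is multiplicative. Note that $x^r\in\I$.

Let $\M$ be the minimal model of $\A$. Then \cite[Conjecture~31]{HDA} predicts a differential $D$ making $\N$ a cofibrant model of $\A_\Dg$, minimal if and only if $\R$ is. For $x\in X(n)$, the element $Dx^f$ should be the sum of a commutator of $f$ and $x$, a polarization of $df$, and a tail in the ideal generated by $X^F(<n)$. The meaning of ``commutator'' is left informal there. The following theorem proves the conjecture with $[f,x]+\theta(x,f)$ in that role.

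\begin{theorem}\label{main}
Let $\rho:\M\to\A$ be a quism of dg operads with $\M$ weighted, and let $\R$ be any resolution of any small category $\Dg$, with any polarization. There is a differential $D$ on $\N$ with $Dx_v=(dx)_v$, $Df=df$ and
\begin{equation}\label{D}
Dx^f=[f,x]-x^{df}+\theta(x,f)+\omega(x,f),
\end{equation}
which has the following properties.
\begin{itemize}
\item[(i)] The terms $\theta$ and $\omega$ are bilinear and equivariant. For $x$ of weight $w$,
\[
\theta(x,f)\in\St_{<w}\cap\Ker\gamma\qquad\text{and}\qquad\omega(x,f)\in\I_{<w}.
\]
\item[(ii)] The operad $(\N,D)$ is cofibrant, and $\rho_\Dg\gamma:(\N,D)\to\A_\Dg$ is a quism.
\item[(iii)] If $\R$ is non-negatively graded, one can arrange that every term of $\theta(x,f)$ contains a generator from $F$ of positive degree.
\item[(iv)] Suppose $\M$ is the minimal model of $\A$ and $x\in X(n)$. Then $\omega(x,f)$ lies in the ideal generated by $X^F(<n)$, and all thick vertices of $\theta(x,f)$ have arity $<n$. If moreover $\R$ is based, then $\N$ is minimal if and only if $\R$ is.
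\end{itemize}
\end{theorem}

\begin{remark}
If $\Dg$ is a free category and $\R=\kk\Dg$, then $\gamma$ is injective on $\St$, so $\theta=0$. For a single arrow we recover \cite[Theorem~7]{HDA}.

By (iii) and (iv), $\theta+\omega$ can be placed in the ideal generated by $X^F(<n)$ and the generators of $\R$ of positive degree. This is the form of the tail obtained by Doubek \cite[Theorem~3.15]{Doubek} for Koszul operads generated in one arity and one degree. The extension to all Koszul operads was raised in the last section of~\cite{DP}.
\end{remark}

The proof of Theorem~\ref{main} fills the rest of the section. As in \cite{HDA} and \cite{Doubek}, the homology of the part already constructed is used to find the next tail. We run this induction inside $\Ker\gamma$, which needs no hypothesis on $\M$, and bring the tail to the required form afterwards.

We look for $D$ in the form
\begin{equation}\label{Dt}
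Dx_v=(dx)_v,\qquad Df=df,\qquad Dx^f=[f,x]-x^{df}+t(x,f),
\end{equation}
with $t(x,f)$ of degree $|x|+|f|$. The Leibniz rule gives
\begin{equation}\label{Dcomm}
D[r,m]=[dr,m]+(-1)^{|r|}[r,dm].
\end{equation}
Extend $t(x,-)$ to words by $t(x,1):=0$ and
\begin{equation}\label{trule}
t(x,rs):=r\,t(x,s)+(-1)^{|s||x|}t(x,r)\pol s ,
\end{equation}
and put
\[
z(x,r):=t(x,dr)-(-1)^{|r|}[r,dx].
\]

\begin{lemma}\label{formal}
Fix $x$ and $j$, and let $D$ be a derivation of degree $-1$ satisfying~\eqref{Dt}, the last formula being assumed for $f\in F^{[\le j]}$. Then, for all $r\in\F(F^{[\le j]})$,
\[
Dx^r=[r,x]-x^{dr}+t(x,r)\qquad\text{and}\qquad D^2x^r=Dt(x,r)-z(x,r).
\]
\end{lemma}

\begin{proof}
Expand $Dx^{rs}$ and $x^{d(rs)}$ by~\eqref{xr}. In the sum, the terms $dr\,x^s$ cancel, and so do the terms $x^r\pol{ds}$. What remains is
\[
Dx^{rs}+x^{d(rs)}=r\,(Dx^s+x^{ds})+(-1)^{|s||x|}(Dx^r+x^{dr})\pol s .
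\]
So $r\mapsto Dx^r+x^{dr}$ obeys the product rule~\eqref{trule}. The same is true of $r\mapsto[r,x]$, directly from its definition. The first formula holds on generators and identities, hence everywhere. Applying it twice and using~\eqref{Dcomm}, we get
\[
D^2x^r=[dr,x]+(-1)^{|r|}[r,dx]-[dr,x]-t(x,dr)+Dt(x,r),
\]
which is the second formula.
\end{proof}

Let $D_0$ be the derivation with $D_0x_v=0$, $D_0f=df$ and $D_0x^f=[f,x]-x^{df}$. It preserves weights. Lemma~\ref{formal}, applied to $(\F(X),0)$ with $t=0$, shows that $D_0^2=0$.

\begin{lemma}\label{linear}
The map $\gamma:(\N,D_0)\to(\F(X),0)_\Dg$ is a quism in each weight.
\end{lemma}

\begin{proof}
It is a chain map because it kills $[f,x]$ and $x^{df}$. We argue by induction on the weight. In weight $0$ the map is $\eps$.

Let $\N^+$ be the part of positive weight. Let $L=(X\times V)\circ\N\subset\N^+$ be the subcomplex spanned by trees whose root vertex belongs to $X\times V$. The part of positive weight of the target is $(X\times V)\circ\F(X)_\Dg$, and $\gamma|_L=1\circ\gamma$. In a tree of weight $p$ from $L$, the subtrees above the root have weight $<p$. By induction and the K\"unneth formula, $\gamma|_L$ is a quism in weight $p$. It remains to show that $\N^+/L$ is acyclic.

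A tree of positive weight has the form $r\,x_v(a_1,\dots,a_m)$ or $r\,x^f(a_1,\dots,a_m)$, where $r$ is the word preceding its first thick vertex. Therefore
\[
\N^+/L=Q'\oplus Q'',\qquad Q'=\R^{\ge1}\ot L,\quad Q''=\R\ot{\uparrow}F\ot L .
\]
Here $\R^{\ge1}$ is spanned by non-empty words, and the tensor products are taken with matching colors. The summand $Q'$ is a subcomplex. The component $b:Q''\to Q'$ of $D_0$ is
\[
b\big(r\,x^f(a_1,\dots,a_m)\big)=(-1)^{|r|}\,rf\,x_u(a_1,\dots,a_m)\pm r\,(x_v\pol f)(a_1,\dots,a_m).
\]
The first term defines a bijection $Q''\to Q'$, since $\R\ot F\cong\R^{\ge1}$. In the second term the word at the root is shorter. Hence $b$ is bijective. So $\N^+/L$ is the cone of an isomorphism, and is contractible.
\end{proof}

The map $b$ comes from the standard resolution of length one of a module over a free algebra. We next need a normal form for trees. Let $\J\subset\N$ be the ideal generated by $X^F$ and all $[f,x]$, $f\in F$, $x\in X$. By the product rule, it contains $[r,x]$ for every $r\in\R$. The sum $\I+D_0\I$ is an ideal by the Leibniz rule, and the formula for $D_0x^f$ gives
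\begin{equation}\label{J}
\J=\I+D_0\I .
\end{equation}

\begin{lemma}\label{normal}
In each weight, $\N=\St\oplus\J$.
\end{lemma}

\begin{proof}
Modulo $\J$, a tree containing a vertex from $X^F$ vanishes, and
\[
r\,x_u(a_1,\dots,a_m)\equiv\pm(x_v\pol r)(a_1,\dots,a_m).
\]
On the right, the subtrees above the root have smaller weight. By induction, $\N=\St+\J$.

To see that the sum is direct, we make $\St=\R\oplus\big((X\times V)\circ\St\big)$ a left module over the free graded operad $\N$. Let $x_v$ act by grafting and $x^f$ by zero. Let $f\in F$ act on $\R$ by composition, and on the second summand, by induction on the weight, as
\[
f\cdot x_u(s_1,\dots,s_m):=(-1)^{|f||x|}x_v\big(\pol f_m\cdot(s_1\ot\cdots\ot s_m)\big).
\]
This is well defined because $\pol f_m$ is invariant. The generators of $\J$ act by zero, so all of $\J$ does. The map
\begin{equation}\label{pi}
\pi:\N\to\St,\qquad\pi(a):=a\cdot(1,\dots,1),
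\end{equation}
thus vanishes on $\J$, and it is the identity on $\St$.
\end{proof}

\begin{proposition}\label{step}
Let $w\ge1$. Suppose that $D$ is defined by~\eqref{Dt} on all generators of weight $<w$, that $D^2=0$ on them, and that each $t(x,f)$ lies in $\Ker\gamma$ and has smaller weight than $x$. Then $\gamma:\N_{<w}\to(\M_\Dg)_{<w}$ is a quism. Every cycle in $\N_{<w}\cap\Ker\gamma$ has the form
\[
D(s+i),\qquad s\in\St_{<w}\cap\Ker\gamma,\quad i\in\I_{<w}.
\]
\end{proposition}

\begin{proof}
Since $\gamma$ kills $[f,x]$, $x^{df}$ and $t(x,f)$, it is a chain map. Both $D-D_0$ and the differential of $\M_\Dg$ strictly lower the weight. The weight filtrations are finite, and on their associated graded objects $\gamma$ is the quism of Lemma~\ref{linear}. So $\gamma$ is a quism. It is surjective, so its kernel is acyclic.

By Lemma~\ref{normal} and~\eqref{J}, an element of weight $p<w$ equals $s+i+D_0i'$, with $s\in\St$ and $i,i'\in\I$ of weight $p$. Replacing $D_0i'$ by $Di'$ makes an error of weight $<p$. By induction on $p$,
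\[
\N_{<w}=\St_{<w}+\I_{<w}+D\I_{<w}.
\]
Now write the given cycle as $Dy$ with $y\in\N_{<w}\cap\Ker\gamma$, and decompose $y=s+i+Di'$. Then $Dy=D(s+i)$. Moreover $\gamma(s)=0$, because $\gamma$ kills $y$, $i$ and $Di'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct $t(x,f)=\theta(x,f)+\omega(x,f)$ for $x\in X^{(w)}$ and $f\in F^{[j]}$ by induction on $(w,j)$, ordered lexicographically. We maintain property (i) and the equation $D^2x^f=0$. By Lemma~\ref{formal}, this equation reads
\begin{equation}\label{key}
Dt(x,f)=z(x,f)=t(x,df)-(-1)^{|f|}[f,dx].
\end{equation}
The right-hand side is already defined, is equivariant in $x$, and lies in $\N_{<w}\cap\Ker\gamma$.

We claim that it is a cycle. The derivation $D^2$ vanishes on $\R$ and on $x^{f'}$ for $f'\in F^{[<j]}$, hence on $x^{df}$. By Lemma~\ref{formal},
\[
Dt(x,df)=z(x,df)=(-1)^{|f|}[df,dx].
\]
On the other hand $D[f,dx]=[df,dx]$ by~\eqref{Dcomm}. So $Dz(x,f)=0$.

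By Proposition~\ref{step}, $D$ maps $(\St_{<w}\cap\Ker\gamma)\oplus\I_{<w}$ onto the cycles of $\N_{<w}\cap\Ker\gamma$. In characteristic zero this surjection has an equivariant linear section. Applying the section to $z(x,f)$ produces $\theta(x,f)$ and $\omega(x,f)$ satisfying (i) and~\eqref{key}. This completes the induction.

(ii) The map $\gamma$ is the union of the quisms of Proposition~\ref{step}, and $\rho_\Dg$ is a quism. For cofibrancy, list first $F$ in the order of $j$, then $X\times V$ in the order of $w$, and then $X^F$ in the order of $(w,j)$.

(iii) Let $\St'\subset\St\cap\Ker\gamma$ be spanned by the elements $m\ot c$ with $c=r_1\ot\cdots\ot r_n$ of positive degree. The kernel of $\eps^{\ot n}$ is spanned by elements of positive degree and by boundaries $dc$ with $|c|=1$. Since $m\ot dc=\pm D(m\ot c)\pm dm\ot c$, we have
\[
\St_{<w}\cap\Ker\gamma=\St'_{<w}+D\St'_{<w}.
\]
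So the element $s$ in Proposition~\ref{step} can be taken from $\St'_{<w}$, and we use this in the induction.

(iv) By Example~\ref{weights}, a tree of arity $n$ and weight $<2n-3$ has at least two thick vertices. These therefore have arity $<n$. This proves the first claim, and shows that $t(x,f)$ has no linear terms.

Let $\R$ be based, and let $r$ be a non-empty word in basis elements of $F_0$ and generators of positive degree. Then $\pol r_n$ has no component along $1^{\ot n}$, since either $|r|>0$ or $\pol r_n=r^{\ot n}$. Hence $[f,x]$ has no linear terms, and neither has $x^r$ when $r$ has length $\ge2$. The linear part of $Dx^f$ is thus $-x^{f'}$, where $f'$ is the linear part of $df=Df$. The second claim follows.
\end{proof}

\section{The correction term}\label{s3}

In this section $\M$ is the minimal model of $\A$. Call a differential $D$ on $\N$ \emph{plain} if it extends the differentials of $\R$ and of the copies of $\M$, and
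\[
Dx^f\equiv[f,x]\pmod{\I}\qquad\text{for all }x\in X,\ f\in F.
\]
Suppose the commutator of \cite[Conjecture~31]{HDA} is read as in the three cases treated in that paper. Then the conjecture implies that a plain differential exists, after changing the signs of some generators.

We have $\M(n)=\bigoplus_TX_T$. Here $T$ runs over rooted trees with leaves labeled $1,\dots,n$ and at least two inputs at each vertex, and $X_T$ is the space of decorations of $T$. Each $T$ determines a dg functor $\pol-_T:\R\to\R^{[n]}$: start at the root, apply $\pol-_k$ at every vertex with $k$ inputs, and order the resulting factors by the labels of the leaves. We say that $T$ \emph{occurs} in $d$ if $dx$ has a non-zero component in $X_T$ for some $x\in X(n)$.

\begin{proposition}\label{criterion}
For a given polarization, the following are equivalent.
\begin{itemize}
\item[(a)] There is a plain differential on $\N$.
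\item[(b)] For all $n$, $\pol-_T=\pol-_n$ for every tree $T$ of arity $n$ that occurs in $d$.
\item[(c)] Theorem~\ref{main} holds with $\theta=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $m\in X_T$, the definition of the projection~\eqref{pi} gives
\begin{equation}\label{defect}
\pi[r,m]=(-1)^{|r||m|}\,m\ot\big(\pol r_T-\pol r_n\big).
\end{equation}
Since $\Ker\pi=\J$ and the spaces $X_T$ are independent, (b) says precisely that $[r,dx]\in\J$ for all $r\in\R$ and $x\in X$.

(a)$\Rightarrow$(b). If $D$ is plain, then $\J=\I+D\I$, so $\J$ is stable under $D$. It contains $[r,x]$ and $[dr,x]$. By~\eqref{Dcomm}, it contains $[r,dx]$.

(b)$\Rightarrow$(c). Suppose that $\theta=0$ at all earlier stages of the induction in the proof of Theorem~\ref{main}. Then $D\I_{<w}\subset\J$ and $t(x,df)\in\I$, so $z(x,f)\in\J$ by (b). Write $z(x,f)=D(s+i)$ as in Proposition~\ref{step}. Since $D\St\subset\St$, the element $Ds=z(x,f)-Di$ lies in $\St\cap\J=0$. Hence $z(x,f)\in D\I_{<w}$, and we can solve~\eqref{key} equivariantly in $\I_{<w}$.

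The implication (c)$\Rightarrow$(a) is obvious.
\end{proof}

\begin{theorem}\label{sharp}
Let $\M$ be the minimal model of $\A$ and let $\R$ be a based resolution of $\Dg$. A plain differential exists for some polarization of $\R$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] the differential of $\M$ is zero;
\item[(ii)] $\eps$ is injective on $\R_0$, that is, $\Dg$ is the free category on the basis of $F_0$.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), condition (b) of Proposition~\ref{criterion} is empty. In case (ii) we have $d\R_1=0$. So we obtain a polarization by putting $\pol g_n=g^{\ot n}$ on paths and $\pol-_n=0$ in positive degrees, and it satisfies (b).

Now suppose that (i) and (ii) both fail, while (b) holds for some polarization. Let $T$ be a tree of arity $n$ occurring in $d$. It has at least two vertices, so $n\ge3$. Choose a vertex all of whose inputs are leaves, and let $S$ be the set of these leaves. Then $2\le|S|<n$.

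There are distinct paths $p,q:u\to v$ with $\eps(p)=\eps(q)$, so $p-q=dh$ for some $h\in\R_1(u,v)$. The element $c:=\pol h_n=\pol h_T$ is $\Sigma_n$-invariant and satisfies
\begin{equation}\label{nonzero}
dc=p^{\ot n}-q^{\ot n}\ne0 .
\end{equation}
Write $c=c_1+\cdots+c_n$, where $c_i$ has its factor of degree one in position $i$. Expand the other $n-1$ factors of $c_i$ in the basis of paths.

Take $i\notin S$. The factors of $\pol h_T$ in the positions $S$ arise by applying $\pol-_{|S|}$ to a single factor. In $c_i$ that factor has degree zero. So in each term of $c_i$ the paths in the positions $S$ coincide. But $c_i$ is invariant under all permutations fixing $i$, and any two positions other than $i$ can be moved into $S$. Hence all $n-1$ paths in each term of $c_i$ coincide. Using invariance once more, we get
\[
c=\sum_g\sum_{k=1}^n g^{\ot(k-1)}\ot h_g\ot g^{\ot(n-k)},
\]
where $g$ runs over the paths $u\to v$ and $h_g\in\R_1(u,v)$.

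Let $g'\ne g$ be paths. As $n\ge3$, the coefficient of $g^{\ot(n-1)}\ot g'$ in $dc$ equals the coefficient of $g'$ in $dh_g$. It vanishes by~\eqref{nonzero}. Thus $dh_g$ is a multiple of $g$. Since $\eps(dh_g)=0$ and $\eps(g)\ne0$, we conclude that $dh_g=0$ for every $g$. Then $dc=0$, contradicting~\eqref{nonzero}.
\end{proof}

\begin{corollary}
If the minimal model of $\A$ has a non-zero differential and $\Dg$ is not a free category, then no based resolution of $\Dg$, with any polarization, admits a plain differential. In particular, the conjecture with the plain commutator fails for commutative squares of Lie algebras.
\end{corollary}

For the Lie operad every $X(n)$ is one-dimensional. So this counterexample persists if the polarization is allowed to depend linearly and equivariantly on $x$.

Theorems~18 and~24 of~\cite{HDA} assert the existence of plain differentials, up to signs of generators, for a resolution of one arrow by two homotopic arrows and for a resolution of two mutually inverse arrows. Both resolutions are based, and neither satisfies (ii). As stated, those theorems can therefore hold only if $\M$ has zero differential. Theorem~\ref{main} gives models on the same generators, with $\theta$ added. We compute its first occurrence.

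\begin{example}
Let $\R=\F(p,q,h)$ with $dh=p-q$. Put $a=\frac12(p+q)$ and $b=p-q$, and omit tensor signs. The polarization is unique, and
\[
\pol h_2=ha+ah,\qquad \pol h_3=haa+aha+aah+\tfrac1{12}(hbb+bhb+bbh).
\]
Since $\pol a_2=aa+\frac14bb$, for the tree $T=((12)3)$ we find
\[
\pol h_T-\pol h_3=\tfrac1{12}(2\,bbh-hbb-bhb)=\tfrac1{12}\,dc_T,\qquad c_T:=hbh+bhh .
\]
Define $c_T$ for the other two binary trees by permuting factors.

Let $\A$ be the Lie operad and $l_3$ the ternary generator of $\M$, so that $dl_3=\sum_Tm_T$ is the Jacobi expression. Take $\theta(l_3,p)=\theta(l_3,q)=0$. Applying $\pi$ to~\eqref{key} and using~\eqref{defect}, we get
\[
D\theta(l_3,h)=\sum_Tm_T\ot(\pol h_T-\pol h_3)\ne0 .
\]
This equation is solved by $\theta(l_3,h)=\frac1{12}\sum_Tm_T\ot c_T$. The coefficient $\frac1{12}=B_2/2!$ should be compared with the Bernoulli numbers in the description of homotopies for Koszul operads by Dotsenko and Poncin~\cite{DP}.
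\end{example}

\section{Composition of strongly homotopy homomorphisms}\label{s4}

Let $\M$ again be the minimal model of $\A$. An \emph{arrow model} is a dg operad $\N_1$ as in Theorem~\ref{main} for the category $0\to1$, resolved by itself, and for some choice of the generators $X$ of $\M$. Write $\bx$ for $x^f$ and $\bar X$ for $X^F$. Then
\begin{equation}\label{arrow}
D\bx=f\,x_0-x_1f^{\ot n}+\omega ,
\end{equation}
where every tree in $\omega\in\I$ has at least two thick vertices. Algebras over $\N_1$ are strongly homotopy (sh) homomorphisms of sh $\A$-algebras.

Let $\N_k$ be the operad with colors $0,\dots,k$ obtained by gluing $k$ copies of $\N_1$ end to end along copies of $\M$. Its algebras are strings of $k$ composable sh homomorphisms. Denote the unary generators of $\N_2$ by $f:0\to1$ and $g:1\to2$.

A \emph{composition law} is a map of dg operads $\Xi:\N_1\to\N_2$ with
\[
\Xi(x_0)=x_0,\qquad\Xi(x_1)=x_2,\qquad\Xi(f)=gf .
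\]
It is \emph{associative} if the two maps $\N_1\to\N_3$ obtained by iterating $\Xi$ agree. This is equivalent to associativity of the induced composition of sh homomorphisms, because $\N_3$ acts faithfully on its free algebra with countably many generators of each color.

Problem~26 of~\cite{HDA} asks for an associative composition law. An affirmative answer was expected there, in contrast with the topological situation of~\cite{BV}.

\begin{theorem}\label{category}
Let $\M$ be the minimal model of $\A$. The following are equivalent.
\begin{itemize}
\item[(i)] Some arrow model admits an associative composition law.
\item[(ii)] The generators of $\M$ can be chosen so that the differential is quadratic.
\end{itemize}
If these hold, the law can be chosen unital as well. If $\A$ is concentrated in degree zero, (i) and (ii) are also equivalent to:
\begin{itemize}
\item[(iii)] $\A$ is a quadratic Koszul operad.
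\end{itemize}
\end{theorem}

The implication (ii)$\Rightarrow$(i) is known, and is noted for Koszul operads in~\cite{HDA}. For the converse we adapt the classical fact that a differential on an object which is both a free module and a cofree comodule comes from a twisting morphism; compare \cite[\S6.4]{LV}. The statement was suggested by the obstruction of~\cite{LLS} to defining a singular foliation by a Lie algebroid of minimal rank.

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
Regard $\C:=\kk f\oplus\bar X$ as an uncolored collection. Let $e$ be the map from $\C$ to the unit collection with $e(f)=1$ and $e(\bar X)=0$. We write $y\equiv y'$ if $y-y'$ is a combination of trees with at least two thick vertices. Both $D$ and $\Xi$ respect this relation, and $Dx_i\equiv0$ by minimality.

\smallskip\noindent\emph{Step 1: a cooperad and a comodule.}
Divide $\N_k$ by the dg ideal generated by all $x_i$ with $1\le i\le k$, and take the components with inputs of color $0$ and output of color $k$. The result is the right $\M$-module $\C^{\circ k}\circ\M$. For $k=1$, call it $(K,D)$.

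A tree in $\N_1$ built from $f$ and $\bar X$ alone has at most one vertex. So~\eqref{arrow} vanishes modulo the generators $x_0$ and $x_1$. For $k=2$ we therefore get $\C\circ K$ with the differential $1\circ'D$, which applies $D$ to one factor $K$ at a time.

Thus $\Xi$ induces a map of right $\M$-modules $\nu:K\to\C\circ K$. Dividing further by the generators $x_0$, it induces $\delta:\C\to\C\circ\C$. Since $\Xi$ is an associative chain map,
\begin{equation}\label{comodule}
\nu D=(1\circ'D)\nu,\qquad(\delta\circ1)\nu=(1\circ\nu)\nu .
\end{equation}

\smallskip\noindent\emph{Step 2: $e$ is a counit.}
For $x\in X(n)$ we can write
\[
\Xi(\bx)\equiv\overline{\alpha(x)}\,f^{\ot n}+g\,\overline{\beta(x)}+y .
\]
Here $\alpha$ and $\beta$ are endomorphisms of $X$, and $y$ is a combination of trees whose only thick vertex belongs to $X\times\{0,1,2\}$. Then $Dy\equiv0$, and the equation $\Xi D\bx=D\Xi\bx$ gives
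\[
gf\,x_0-x_2(gf)^{\ot n}\equiv g\,\alpha(x)_1f^{\ot n}-\alpha(x)_2(gf)^{\ot n}+gf\,\beta(x)_0-g\,\beta(x)_1f^{\ot n}.
\]
Hence $\alpha=\beta=1$. Together with $\Xi(f)=gf$, this says that $(1\circ e)\delta=(e\circ1)\delta=1$.

\smallskip\noindent\emph{Step 3: straightening the coaction.}
Put
\[
\eta:=e\circ1:K=\C\circ\M\to\M,\qquad\kappa:=(1\circ\eta)\nu:K\to K .
\]
Both are maps of graded right $\M$-modules. Modulo the generators $x_0$, the map $\kappa$ is $(1\circ e)\delta=1$. So $\kappa-1$ raises the number of vertices from $\M$. It is thus nilpotent in each arity, and $\kappa$ is invertible. Note also that $\kappa(f)=f$.

Let $\nu':=\delta\circ1:K\to\C\circ K$. By~\eqref{comodule},
\[
\nu'\kappa=(1\circ1\circ\eta)(\delta\circ1)\nu=(1\circ1\circ\eta)(1\circ\nu)\nu=(1\circ\kappa)\nu .
\]
Consequently $D':=\kappa D\kappa^{-1}$ is a square-zero derivation of the right $\M$-module $K$, with $D'f=0$ and $\nu'D'=(1\circ'D')\nu'$. Since $(1\circ\eta)\nu'=1$ by Step~2,
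\begin{equation}\label{Dprime}
D'=(1\circ\eta)(1\circ'D')\nu' .
\end{equation}

\smallskip\noindent\emph{Step 4: new generators.}
Put $\tau(\bx):=\eta D'(\bx)\in\M$. Let $\sum\bx'\circ_i\bx''$ denote the part of $\delta(\bx)$ with exactly two factors from $\bar X$, permutations of inputs being suppressed. Formula~\eqref{Dprime} and Step~2 give
\[
D'\bx=f\,\tau(\bx)+\sum(-1)^{|\bx'|}\,\bx'\circ_i\tau(\bx'').
\]
Apply $\eta D'$ to this equation. As $D'^2=0$ and $\eta(\bar X)=0$, we obtain
\begin{equation}\label{quadratic}
d\tau(\bx)=-\sum(-1)^{|\bx'|}\,\tau(\bx')\circ_i\tau(\bx'').
\end{equation}

Finally, $\kappa^{-1}(\bx)\equiv\bx+f\,y$ for some $y\in X$. By~\eqref{arrow} and minimality, $D\kappa^{-1}(\bx)\equiv f\,x$ in $K$. Since $\kappa(f\,x)=f\,x$, we get $\tau(\bx)\equiv x$. Therefore $x\mapsto\tau(\bx)$ extends to an automorphism of the graded operad $\F(X)$. So $\tau(\bar X)$ freely generates $\M$, and by~\eqref{quadratic} the differential is quadratic in these generators.
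\end{proof}

\begin{proof}[Proof of the remaining implications]
(ii)$\Rightarrow$(i). A quadratic differential makes $\C=\kk f\oplus\bar X$ a cooperad whose cobar construction is $\M$. An $\M$-algebra structure on a complex $U$ is then a square-zero coderivation of the cofree coalgebra $\C(U)$ extending the differential of $U$; see \cite[\S\S10.1--10.2]{LV} and, for general cooperads, \cite{DHR}. The equations for the components of a dg coalgebra map $\C(U)\to\C(U')$ have the form~\eqref{arrow}, and define an arrow model. Composition of coalgebra maps is given by the decomposition map of $\C$. It is associative and unital.

(iii)$\Rightarrow$(ii). The minimal model of a Koszul operad is the cobar construction of its Koszul dual cooperad \cite[\S7.4]{LV}, whose differential is quadratic.

(ii)$\Rightarrow$(iii). Let $\A$ be concentrated in degree zero. Then $X$ is non-negatively graded. Otherwise a generator of negative degree and least possible arity would be a cycle, and it would not be a boundary, by minimality.

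Define the \emph{length} of a tree as its degree plus its number of vertices. A quadratic differential preserves length. The operad $\A=H_0(\M)$ is generated by the elements of $X$ of degree $0$, with relations the differentials of those of degree $1$. So it is quadratic, and length induces its usual grading.

Write $\M=\Omega\C$ as above. The length-preserving quism $\Omega\C\to\A$ corresponds to a quism from $\C$ to the bar construction $B\A$ \cite[\S6.6]{LV}. For $x$ of degree $k$, the element $\bx\in\C$ has degree $k+1$ and length $k+1$. Hence the homology of $B\A$ is concentrated where degree equals length. This is the Koszul property \cite[\S7.4]{LV}.
\end{proof}

\begin{corollary}
No associative composition law exists for sh Jordan algebras or for sh alternative algebras.
\end{corollary}

\begin{proof}
The Jordan operad is generated by a binary operation and has its first relation in arity $4$, so it is not quadratic. The alternative operad is not Koszul~\cite{DZ}.
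\end{proof}

\section{Final remarks and questions}\label{s5}

\noindent\textsf{Other ground rings.}
Invariant polarizations need not exist over $\mathbb Z$. They are not needed when the symmetric groups act freely on the generators. By a \emph{non-symmetric polarization} we mean Definition~\ref{polarization} without the invariance.

\begin{theorem}\label{ring}
Let $\kk$ be any commutative ring. Suppose that $X^{(w)}(n)=Y^{(w)}(n)\ot\kk[\Sigma_n]$ with $Y^{(w)}(n)$ a free graded module, and that $F$ is a free non-negatively graded module. Then non-symmetric polarizations exist. Theorem~\ref{main} holds for each of them, with~\eqref{D} imposed for $x\in Y$ and extended equivariantly.
\end{theorem}

\begin{proof}
The map $\eps$ is a quism between bounded below complexes of free modules, hence a chain homotopy equivalence. So $\eps^{\ot n}$ is a surjective quism, and the lifting argument after Definition~\ref{polarization} applies. Invariance and the hypothesis on $\kk$ entered Section~\ref{s2} in three ways.

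First, invariance made the formulas for $D$, and for the action in Lemma~\ref{normal}, equivariant. We now impose them only for $x\in Y$. Since $X$ is freely generated by $Y$, they extend uniquely.

Second, Lemma~\ref{linear} used the K\"unneth formula. We prove instead, by the same induction, that $\gamma$ is a chain homotopy equivalence in each weight. The components of $L$ are now direct sums of tensor products of $Y(m)$ with $m$ components of $\N$, with no coinvariants taken, and such products preserve homotopy equivalences. The inclusion $L\subset\N^+$ is split in each degree and has contractible cokernel, so it is a homotopy equivalence too.

Third, we chose an equivariant section to solve~\eqref{key}. It is now enough to solve~\eqref{key} separately for each element of a basis of $F\ot Y$.
\end{proof}

\noindent\textsf{Non-$\Sigma$ operads.}
Let $\M$ be the symmetrization of a minimal non-$\Sigma$ operad with generators $Y$ of arity $\ge2$. Suppose that the non-symmetric polarization consists, for $n\ge2$, of the iterates of a coassociative $\pol-_2$. Then $\pol-_T=\pol-_n$ for every planar tree $T$ with leaves in their natural order. So $[r,dx]\in\J$ for $x\in Y$, and the proof of (b)$\Rightarrow$(c) in Proposition~\ref{criterion} shows that Theorem~\ref{ring} holds with $\theta=0$.

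In this situation the conjecture is true literally. It applies to the bar-cobar resolution of any category, with the bialgebra structure described in~\cite{Doubek}. It also applies to $\F(p,q,h)$ with $\pol h_2=p\ot h+h\ot q$. Thus the homotopies of $A(\infty)$-homomorphisms in \cite[Example~21]{HDA} are not affected by Theorem~\ref{sharp}.

\medskip\noindent\textsf{Closed formulas.}
Our $\theta$ and $\omega$ are constructed recursively and depend on choices. For Koszul operads, explicit descriptions exist for one arrow, and for a homotopy between two arrows~\cite{DP}. For non-$\Sigma$ Koszul operads, the model for one arrow has been obtained from a Koszul duality for box operads in~\cite{Hermans}. We have not found closed formulas for a general diagram.

\end{document}
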